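\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\proj}[1]{|#1\rangle\langle#1|}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\inq}{\mathrm{in}}
\newcommand{\outq}{\mathrm{out}}
\newcommand{\IV}{\mathrm{IV}}
\newcommand{\Copy}{\mathsf{Copy}}
\newcommand{\Read}{\mathsf{Read}}
\newcommand{\Pc}{\Pi_{\mathrm{clean}}}
\newcommand{\Pv}{\Pi_{\mathrm{valid}}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\pred}{pred}
\DeclareMathOperator{\dep}{dep}
\DeclareMathOperator{\loc}{loc}
\DeclareMathOperator{\first}{first}
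\DeclareMathOperator{\EE}{\mathbb{E}}

\title{Tight quantum indifferentiability of Merkle--Damg\aa rd,\\ and a general theorem for hashing modes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the quantum indifferentiability advantage of prefix-free Merkle--Damg\aa rd up to a constant factor. With $c$-bit chaining values and queries totalling $\sigma$ blocks, we give an efficient simulator against which every distinguisher has advantage $O(\sqrt{\sigma^3/2^c})$. The bound follows from a general theorem whose hypotheses are classical counting conditions. The theorem also covers tree hashing, the sponge, and truncated Merkle--Damg\aa rd with Davies--Meyer compression in the ideal cipher model, which is the mode of SHA-384 and SHA-512/256.

We then give a matching attack on Merkle--Damg\aa rd with a final-block flag, and on the sponge. It achieves advantage $\Omega(\sqrt{\sigma^3/2^c})$ against every simulator making at most $2^c$ queries. Thus the optimal advantage is the square root of the probability of finding an internal collision.
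\end{abstract}

\section{Introduction}

Hash functions are built by iterating a primitive of fixed size, and are then used as if they were random oracles. The standard justification is \emph{indifferentiability}~\cite{MRH04}. A distinguisher queries both the hash function and the primitive. It should not notice when the hash function is replaced by a random oracle, and the primitive by a simulator with access to that oracle.

For classical distinguishers, indifferentiability is known for prefix-free and truncated Merkle--Damg\aa rd~\cite{CDMP05}, for the sponge~\cite{BDPV08}, and for tree modes~\cite{DRRS09,DMV18}. The typical bound is $O(\sigma^2/2^c)$, where $\sigma$ counts the blocks in all queries and $c$ is the number of bits of each chaining value that the hash function hides. This is the probability of a collision on those bits.

A quantum distinguisher can query in superposition, and the collision probability becomes $\Theta(\sigma^3/2^c)$~\cite{BHT98,Zha15}. It is natural to ask whether the same modes remain indifferentiable up to $2^{c/3}$ queries.

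\smallskip
\emph{We show that they do, and that for Merkle--Damg\aa rd and the sponge the right bound below this threshold is $\sqrt{\sigma^3/2^c}$.}

\subsection{Earlier work on quantum indifferentiability}

Zhandry~\cite{Zha19} introduced compressed oracles and applied them to prefix-free Merkle--Damg\aa rd. His argument has two halves: the simulator looks like the primitive (\emph{indistinguishability}), and running the mode on the simulator reproduces the random oracle (\emph{consistency}). Czajkowski, Majenz, Schaffner and Zur~\cite{CMSZ19} applied the method to the sponge over a random function.

Alagic, Carolan, Majenz and Tokat~\cite{ACMT25} found a gap in Zhandry's proof. The state of the simulator has to be both collision-free and \emph{valid}, and the two projections do not commute. They expected a repair to give a looser bound. For the sponge over a random permutation with rate $r$, they proved the bound $O(\ell^3(q^9/2^{\min(r,c)})^{1/4})$ for $q$ queries of $\ell$ blocks. Guo and Guo~\cite{GG26} later proved the bound $O(\sqrt{\sigma^3/2^c})$ for the consistency half of Merkle--Damg\aa rd, and described limitations of the existing proof technique.

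For invertible primitives, Carolan~\cite{Car26} defined a compressed permutation oracle. Carolan and Majenz~\cite{CM26} proved that it is sound up to the square root of the domain size, also for ideal ciphers. They deduced collision and preimage bounds for the sponge and for Davies--Meyer. We use their soundness theorem. A very recent preprint~\cite{SD26} treats quantum indifferentiability of the sponge and duplex constructions. We have not compared its bounds with ours, and we claim no priority for our upper bound in the case of the sponge.

\subsection{An upper bound for the standard modes}

Merkle--Damg\aa rd starts from a fixed value $s=\IV$ and applies $s\leftarrow f(m;s)$ for each block $m$ of the encoded message. The Davies--Meyer compression function is $f(m;s)=E_m(s)\oplus s$, for a block cipher $E$. The sponge applies $s\leftarrow E(s\oplus(m,0^c))$ for a single permutation $E$, and never outputs the last $c$ bits.

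In a \emph{tree mode}, each input of $f$ is parsed as $(m;s_1,\dots,s_j)$, where the $s_i$ are chaining values and $j\ge0$ is bounded by a constant, the arity. A \emph{term} is an expression $(m;u_1,\dots,u_j)$ in which each $u_i$ is a term or the symbol $\IV$. A message is encoded as a term, and is hashed by evaluating the term with $f$. The mode is \emph{subtree-free} if no encoded message is a proper subterm of another. Prefix-free Merkle--Damg\aa rd is the case $j=1$.

All encodings and paddings are assumed to be injective, with an efficient algorithm that recognizes and decodes their image. For the sponge, the last block of a padded message is nonzero.

\begin{theorem}[Upper bound]\label{thm:intro-upper}
Consider any of the following hash functions.
\begin{enumerate}
\item Prefix-free Merkle--Damg\aa rd, or any subtree-free tree mode, over a random function with $c$ output bits.
\item Merkle--Damg\aa rd, or any tree mode, over a random function, with $c$ bits of the result dropped.
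\item Merkle--Damg\aa rd with Davies--Meyer over an ideal cipher, with $c$ bits of the result dropped.
\item The sponge over a random permutation, with capacity $c$, any rate and any output length.
\end{enumerate}
For every $\sigma$ there is a simulator against which all quantum distinguishers of cost $\sigma$ have advantage $O(\sqrt{\sigma^3/2^c})$. It makes $O(1)$ random oracle queries per primitive query, and runs in time polynomial in $\sigma$ and the input length of the primitive.
\end{theorem}

Inverse queries are allowed in the last two items. To our knowledge, the first three items are new.

Our simulator indexes its database by message prefixes (or terms), rather than by inputs of the primitive. We relate it to the real primitive by an explicit isometry. The main estimate says that a database lookup almost commutes, in operator norm, with a sum of averaging operators, one for each entry. For $k$ entries the error is $O(\sqrt{k/2^c})$, whereas treating them one at a time would give $O(k/\sqrt{2^c})$.

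\subsection{A matching attack}

One might hope to improve Theorem~\ref{thm:intro-upper} to $O(\sigma^3/2^c)$ by a better analysis or a better simulator. This is impossible.

\begin{theorem}[Lower bound (informal)]\label{thm:intro-lower}
Consider Merkle--Damg\aa rd with a final-block flag, or the sponge with at least one full block of output, with blocks of $\Omega(c)$ bits. For every $\sigma$ between a constant and $2^{c/3}$, some distinguisher of cost $\sigma$ has advantage $\Omega(\sqrt{\sigma^3/2^c})$ against all simulators that make at most $2^c$ queries.
\end{theorem}

The attack runs two computations in superposition. One evaluates some chaining values honestly, and the other looks for them by Grover search. Their interference is linear in the amplitude with which the search succeeds, and a simulator cannot reproduce it.

\subsection*{Paper organization}

Section~\ref{sec:setup} fixes the model. Section~\ref{sec:modes} defines decodable modes, states the general result (Theorem~\ref{thm:main}), and derives Theorem~\ref{thm:intro-upper} from it. Section~\ref{sec:sim} describes the simulator and proves the commutation estimate. Section~\ref{sec:proof} proves Theorem~\ref{thm:main}. Section~\ref{sec:lower} proves Theorem~\ref{thm:lower}, the formal version of Theorem~\ref{thm:intro-lower}.

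\section{Basic setup}\label{sec:setup}

Let $S=\{0,1\}^n=R\times Z$, where $R=\{0,1\}^{n-c}$ and $Z=\{0,1\}^c$. Put $N=2^n$ and $M=2^c$. The two components of an element of $S$ are its \emph{visible value} and its \emph{hidden value}. We write $\ket{+_Y}$ for the uniform superposition over a set $Y$.

An \emph{ideal cipher} is a family of independent uniform permutations $E_\kappa$ of $S$, indexed by a finite set of keys. A \emph{query} $a$ consists of a direction (forward or inverse), a key and a block, and its answer is $E(a)\in S$. With one key we get a random permutation, and $f(\kappa)=E_\kappa(0^n)$ is a random function. So it is enough to treat ideal ciphers.

As in~\cite{CM26}, the answer register has basis $S\cup\{\bot\}$, and a query applies $X_{E(a)}$, where $X_y$ exchanges $\ket\bot$ and $\ket y$ and fixes the other basis vectors. We set $X_\bot=I$. Two such queries on a blank register implement the usual XOR query, so a simulator for this interface gives one for the usual interface. The direction of each query is fixed in advance. This costs at most a factor of two, since an answer register in state $\ket{+_{S\cup\{\bot\}}}$ switches a query off.

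\begin{definition}[Cost and advantage]
A \emph{distinguisher} is a quantum circuit of any size that queries the primitive and the hash function. A primitive query costs $1$. A hash query costs $\ell$ if it is restricted to inputs whose evaluation takes at most $\ell$ calls to the primitive. The distinguisher has \emph{cost} $\sigma$ if these costs sum to at most $\sigma$.

In the \emph{ideal world}, hash queries go to a random oracle. Primitive queries go to a stateful quantum simulator, which may query the random oracle but does not see the hash queries. The \emph{advantage} is the absolute difference between the acceptance probabilities in the real and ideal worlds.
\end{definition}

A \emph{database} $D$ is a set of triples $(\kappa,s,t)$ that forms a partial injection $s\mapsto t$ for each key. Such a triple \emph{answers} the forward query $(\kappa,s)$ and the inverse query $(\kappa,t)$. Suppose that $D$ does not answer $a$. Let $D+(a,y)$ be the result of adding the triple that gives $a$ the answer $y$, and let $Y_a(D)$ be the set of $y$ for which this is a database. The \emph{fiber} of $D$ is spanned by $\ket D$ and the vectors $\ket{D+(a,y)}$, $y\in Y_a(D)$, which we identify with $\ket\bot$ and $\ket y$. For fixed $a$, the fibers are orthogonal and span the whole database space.

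For nonempty $Y\subseteq S$ define
\[
b_Y=\frac{\ket\bot-\ket{+_Y}}{\sqrt2},\qquad F_Y=I-2\proj{b_Y},\qquad O=\sum_{y\in S\cup\{\bot\}}\proj y\otimes X_y,\qquad O_Y=F_YOF_Y,
\]
and let $O_\emptyset=O$. The \emph{compressed cipher} starts with the empty database. On query $a$ it applies the unitary $Q_a$ that acts as $O_{Y_a(D)}$ on the fiber of $D$ and the answer register. It has an efficient implementation~\cite{Car26,CM26}.

\begin{theorem}[{Carolan and Majenz~\cite[Section 4]{CM26}}]\label{thm:CM}
An algorithm making $q$ forward and inverse queries distinguishes the compressed cipher from an ideal cipher with advantage $O(q/\sqrt N)$. The constant does not depend on the number of keys, and keys may be queried in superposition.
\end{theorem}

\begin{lemma}\label{lem:range}
If $|Y|,|Y'|\ge(1-\eta)N>0$ then $\norm{O_Y-O_{Y'}}\le8\sqrt\eta$.
\end{lemma}
\begin{proof}
We have $\norm{b_Y-b_S}^2=1-\sqrt{|Y|/N}\le\eta$. Hence $\norm{F_Y-F_S}\le2\sqrt\eta$ and $\norm{O_Y-O_S}\le4\sqrt\eta$. The same holds for $Y'$.
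\end{proof}

\section{Which modes can be simulated?}\label{sec:modes}

We view a mode as one large circuit, with a node for each call that it makes on any message. A \emph{labelling} is a partial map $\lambda$ from nodes to $S$, and $|\lambda|$ is the size of its domain.

\begin{definition}[Mode]
A \emph{mode} consists of a finite linearly ordered set of nodes and the following data for each node $v$.
\begin{itemize}
\item A set $\pred(v)$ of earlier nodes. We call $v$ \emph{ready} in $\lambda$ if $\pred(v)\subseteq\dom\lambda$.
\item A forward query $\inq_v(\lambda)$, which is a function of the labels on $\pred(v)$.
\item A permutation $\beta_{v,a}$ of $S$ for each forward query $a$.
\end{itemize}
A cipher $E$ determines a total labelling by $L(v)=\beta_{v,a}(E(a))$, where $a=\inq_v(L)$. The mode computes the function $H$ that maps $v$ to the visible value of $L(v)$.
\end{definition}

A hash query of cost $\ell$ to a mode is a list of $\ell$ distinct nodes, each listed after all of its predecessors. It XORs their $H$-values into an output register. In the ideal world $H$ is a uniformly random function from nodes to $R$.

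If $v\in\dom\lambda$ is ready and $a=\inq_v(\lambda)$, the \emph{triple of $v$} is the one that gives $a$ the answer $\beta_{v,a}^{-1}(\lambda(v))$. Let $\outq_v(\lambda)$ be the inverse query that this triple answers. We fix a set $\dep(v)$, with $v\in\dep(v)\subseteq\pred(v)\cup\{v\}$, whose labels determine $\outq_v$. Then $\outq_v(\lambda)$ makes sense whenever $\dep(v)\subseteq\dom\lambda$.

\begin{definition}[Decodable mode]\label{def:decodable}
A mode is \emph{$d$-decodable} if $|\pred(v)|\le d$ for all $v$, and there are a class of \emph{clean} labellings and, for each query $a$, a \emph{locator} $\loc_a(\lambda)\subseteq\dom\lambda$, with the following properties. Both depend only on the domain and the hidden values of $\lambda$.
\begin{enumerate}[label=\textup{(D\arabic*)}]
\item The empty labelling is clean, and restrictions of clean labellings are clean. If $\lambda$ is clean and $w\notin\dom\lambda$, at most $d(|\lambda|+1)$ hidden values at $w$ give an extension that is not clean.
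\item The set $\loc_a(\lambda)$ has at most $d$ nodes, and does not change when a node outside it is deleted from $\lambda$. If $w\notin\dom\lambda$, at most $d$ hidden values at $w$ give an extension $\lambda'$ with $w\in\loc_a(\lambda')$.
\item Let $\lambda$ be clean. The queries $a=\inq_v(\lambda)$ of the ready nodes $v$ are distinct, and satisfy $\loc_a(\lambda)=\pred(v)$. The queries $a=\outq_v(\lambda)$ of the nodes $v$ with $\dep(v)\subseteq\dom\lambda$ are distinct, and satisfy $\loc_a(\lambda)\supseteq\dep(v)$.
\item If $\lambda$ is clean, at most $d(|\lambda|+1)N/M$ of the queries $\inq_v(\lambda)$ have any given key.
\end{enumerate}
\end{definition}

\begin{theorem}[Decodable modes are indifferentiable]\label{thm:main}
For a $d$-decodable mode, every distinguisher of cost $\sigma$ has advantage $O_d(\sqrt{\sigma^3/M})$ against the simulator of Definition~\ref{def:sim}.
\end{theorem}

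We first show that this implies the result of the introduction.

\begin{proof}[Proof of Theorem~\ref{thm:intro-upper}]
In each case we keep only the words or terms with at most $\sigma$ blocks. The empty word and the symbol $\IV$ are not nodes, and they carry a fixed initial label. Call $\lambda$ \emph{collision-free} if its hidden values are distinct and differ from the initial hidden value. This class satisfies (D1). Let $\first(z)$ be the first node of $\dom\lambda$ with hidden value $z$, if there is one. If $z_1,\dots,z_j$ are determined by $a$ and $j\le d$, then the locator $\{\first(z_1),\dots,\first(z_j)\}$ satisfies (D2).

\smallskip
\textbf{Item 2.} The nodes are the terms $v=(m;u_1,\dots,u_j)$, and $\pred(v)$ consists of the $u_i$ other than $\IV$. The query $\inq_v(\lambda)$ has key $(m;\lambda(u_1),\dots,\lambda(u_j))$ and block $0^n$. Every $\beta_{v,a}$ is the identity, and $\dep(v)=\pred(v)\cup\{v\}$. Clean means collision-free. The locator applies $\first$ to the hidden values in the key and, for an inverse query, also to that of the block. In a clean labelling the key determines $m$ and the $u_i$, which gives (D3). Only one block is used with each key, which gives (D4).

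\smallskip
\textbf{Item 1.} Take $n=2c$, and let $f(\kappa)$ be the second half of $E_\kappa(0^n)$. We change three things in Item 2. The key contains only the hidden values of the $u_i$. If $v$ encodes a message, then $\beta_{v,a}$ exchanges the two halves. For an inverse query, the locator applies $\first$ to both halves of the block as well as to the values in the key. Conditions (D1)--(D4) hold as before. If $v$ encodes a message then none of its proper subterms does, so their hidden values are the true chaining values and $H(v)$ is the digest.

\smallskip
\textbf{Item 3.} The nodes are the nonempty words $um$, where $m$ is the last block. Here $\inq_{um}(\lambda)=(m,\lambda(u))$ and $\beta_{v,(m,s)}(t)=s\oplus t$. We have $\pred(um)=\{u\}$ and $\dep(um)=\{u,um\}$, omitting $u$ if it is empty. An \emph{$m$-link} is a pair $(u,um)$ of labelled words, and its \emph{difference} is the XOR of their hidden values. Call $\lambda$ clean if it is collision-free and, for each $m$, its $m$-links have distinct differences.

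Consider adding a node $w$ to a clean $\lambda$. There are at most $|\lambda|$ old links, and $w$ lies in at most two $m$-links for each $m$. So at most $2|\lambda|$ hidden values make a new link clash with an old one. Two new $m$-links have the form $(u,w)$ and $(w,wm)$, and cannot clash because $u$ and $wm$ have different hidden values. This gives (D1) with $d=3$.

Let $a$ have key $m$ and a block with hidden value $z$. If $a$ is a forward query, the locator returns $\first(z)$. Otherwise it returns the nodes of the first $m$-link with difference $z$, if there is one. This satisfies (D2), again because a node lies in at most two $m$-links. Condition (D3) follows from cleanness. Each key is used with at most $|\lambda|+1$ blocks, which gives (D4).

\smallskip
\textbf{Item 4.} Nodes and predecessors are as in Item 3. Now $\inq_{um}(\lambda)=\lambda(u)\oplus(m,0^c)$, every $\beta_{v,a}$ is the identity, and $\dep(v)=\{v\}$. Clean means collision-free, and the locator applies $\first$ to the hidden value of the block. In a clean labelling, the hidden value of $\inq_{um}$ determines $u$, and the visible value then determines $m$. Also $\outq_v(\lambda)=\lambda(v)$ determines $v$. This gives (D3). At most $(|\lambda|+1)|R|$ nodes are ready, which gives (D4). The $i$th output block is $H$ at the padded message followed by $i-1$ zero blocks.

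\smallskip
In every case, the output bits of the hash function on all messages are distinct bits of the table of $H$. A query to the hash function can be made with two queries to the mode of no greater cost, padding short lists with further nodes. The simulator takes the bits of $H$ that belong to the hash function from the random oracle, and the other bits from a private random function. It queries this function $O(\sigma)$ times, so an $O(\sigma)$-wise independent function is a perfect substitute~\cite{Zha12}. The locators and the searches for $v$ in Definition~\ref{def:sim} are efficient in all four cases. Theorem~\ref{thm:main} now applies.
\end{proof}

SHA-2 replaces the XOR in Davies--Meyer by modular addition on eight words. If the dropped bits are whole words, as in SHA-384 and SHA-512/256, the proof of Item 3 works with wordwise differences. Two new links can then clash, but only for at most $2^8$ hidden values, so only the constant $d$ changes.

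\section{The simulator and an approximate commutation relation}\label{sec:sim}

Fix a $d$-decodable mode. In this section and the next, implicit constants depend only on $d$. Put
\[
\eps=\sqrt{\sigma/M}.
\]
We may assume that $\eps$ is below a small constant. Each query adds at most $d$ entries to the databases and labellings that we consider, so every vector below is supported on basis states with $O(\sigma)$ entries. We write $A\approx A'$ if $\norm{(A-A')\psi}=O(\eps)\norm\psi$ for all such vectors $\psi$. All query operators are controlled by $a$, so it is enough to prove estimates for a fixed $a$.

\subsection{The simulator}

We purify $H$, and give each node $v$ a \emph{cell} $\mathbb C^R\otimes\mathbb C^{Z\cup\{\bot\}}$. The first factor holds $H(v)$. The second holds a value $C(v)$ and belongs to the simulator, which stores only the entries other than $\bot$. Every cell starts in the state $\omega=\ket{+_R}\ket\bot$. The simulator also holds a database $\pi$, initially empty. A basis state $(H,C,\pi)$ defines the labelling $\lambda(v)=(H(v),C(v))$ on the nodes with $C(v)\ne\bot$.

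On one cell, let
\[
b=\frac{\ket\bot-\ket{+_Z}}{\sqrt2},\qquad \Phi=I-2\,(I\otimes\proj b).
\]
This is Zhandry's compression operator for $C(v)$. For a set of nodes $U$, let $\Phi_U$ apply $\Phi$ to each cell of $U$. Given a function $y\colon S^U\to S$, let $\Copy_{U,y}$ apply $X_{y(\lambda|_U)}$ to the answer register if $U\subseteq\dom\lambda$, and do nothing otherwise. Put
\[
\Read_{U,y}=\Phi_U\,\Copy_{U,y}\,\Phi_U .
\]

The \emph{lookup} of $a$ in $\lambda$ is the restriction $p$ of $\lambda$ to $\loc_a(\lambda)$. Let $P_p$ project onto the basis states with lookup $p$, and let $\Lambda=\sum_p\ket p\otimes P_p$ be the isometry that records it. Operators act as the identity on this record unless stated otherwise.

\begin{definition}[Simulator]\label{def:sim}
For a query $a$ and a lookup $p$, define $A_p$ as follows, taking the first $v$ if there are several.
\begin{enumerate}
\item If $a=\inq_v(p)$ for a node $v$ that is ready in $p$, then $A_p=\Read_{\{v\},y}$ with $y=\beta_{v,a}^{-1}$.
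\item If $a=\outq_v(p)$ for a node $v$ with $\dep(v)\subseteq\dom p$, then $A_p=\Read_{\pred(v),y}$, where $y$ computes the block of $\inq_v$.
\item Otherwise $A_p$ applies the compressed cipher $Q_a$ to $\pi$.
\end{enumerate}
The simulator computes $p$ into a scratch register, applies $A_p$, and uncomputes $p$. It then measures whether the scratch register has returned to its initial value, and \emph{fails} if it has not.
\end{definition}

This takes $O(d)$ queries to $H$. When it does not fail, the simulator applies
\[
W_a=\sum_pP_pA_pP_p=\Lambda^\dagger A\Lambda,\qquad\text{where }A=\sum_p\proj p\otimes A_p .
\]
Each $A_p$ is a self-adjoint unitary, so $W_a$ is a self-adjoint contraction.

\subsection{Lookups almost commute with averaging}

Let $E_z=I\otimes\proj z$ act on one cell. A projection $B$ on a cell is \emph{flat} if $\norm{E_zB}^2\le1/M$ for all $z\in Z$. In that case, for every $Z'\subseteq Z$,
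\begin{equation}\label{eq:flat}
\Bigl\|\sum_{z\in Z'}E_zB\Bigr\|^2=\Bigl\|\sum_{z\in Z'}BE_zB\Bigr\|\le\frac{|Z'|}M .
\end{equation}
The projections $I\otimes\proj b$ and $I\otimes\proj{+_Z}$ are flat, and so are their subprojections.

Don, Fehr, Majenz and Schaffner~\cite{DFMS22} bounded the commutator of a database measurement with one query. We need a bound of this kind for many cells at once.

\begin{lemma}[Commutation lemma]\label{lem:comm}
Let $T$ be a set of $k$ nodes, and for $w\in T$ let $B_w$ be a flat projection on the cell of $w$. If $\Psi$ is $\prod_w(I-2B_w)$ or $\prod_w(I-B_w)$, then $\norm{\Lambda\Psi-\Psi\Lambda}\le13d\sqrt{k/M}$.
\end{lemma}
\begin{proof}
Let $J_w$ project onto the basis states with $w\in\loc_a(\lambda)$. By (D2), $\sum_wJ_w\le dI$. Also by (D2), once the other cells are fixed, $J_w$ is a sum of at most $d$ projections $E_z$. So \eqref{eq:flat} gives $\norm{J_wB_w}\le\sqrt{d/M}$. Define
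\[
\Delta=\sum_{w\in T}B_w,\qquad \Delta_0=\sum_{w\in T}(I-J_w)B_w(I-J_w).
\]
Suppose that two basis states differ only at $w$, and that $w$ is located in neither. By (D2) they have the same lookup, namely the one obtained after deleting $w$. Hence $\Delta_0$ commutes with every $P_p$.

We have $\Delta-\Delta_0=\sum_wJ_wB_w+\sum_w(I-J_w)B_wJ_w$. For unit vectors $\phi,\psi$, Cauchy--Schwarz gives
\[
|\langle\phi,(\Delta-\Delta_0)\psi\rangle|\le\sqrt{d/M}\,\sum_{w\in T}\bigl(\norm{J_w\phi}+\norm{J_w\psi}\bigr)\le2d\sqrt{k/M}.
\]
Since $\norm{e^{i\theta\Delta}-e^{i\theta\Delta_0}}\le|\theta|\,\norm{\Delta-\Delta_0}$, it follows that
\[
\norm{\Lambda e^{i\theta\Delta}-e^{i\theta\Delta}\Lambda}\le4|\theta|d\sqrt{k/M}.
\]
The $B_w$ are commuting projections. So the first choice of $\Psi$ is $e^{i\pi\Delta}$, and the second is the average of $e^{i\theta\Delta}$ over $\theta\in[-\pi,\pi]$.
\end{proof}

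Let $\Pc$ project onto the basis states whose labelling is clean. Let $\Pv$ be the product of $I-I\otimes\proj{+_Z}$ over all cells. In a valid state, a cell has no $\bot$ component after $\Phi$ is applied to it.

\begin{corollary}\label{cor:comm}
The following hold.
\begin{enumerate}
\item $\norm{(I-P_p)A_pP_p}=O(\eps)$ for all $p$. Hence $\norm{W_a^2-I}=O(\eps^2)$, and each query fails with probability $O(\eps^2)$.
\item $\Read_{U,y}\Pc\approx\Pc\Read_{U,y}$ whenever $|U|\le d$, and $W_a\Pc\approx\Pc W_a$.
\item $W_a\Pv\approx\Pv W_a$.
\end{enumerate}
\end{corollary}
\begin{proof}
\textbf{Item 1.} The projection $P_p$ commutes with $Q_a$ and with $\Copy_{U,y}$. By Lemma~\ref{lem:comm} it commutes with $\Phi_U$ up to $O(\eps)$ when $|U|\le d$. This gives the first bound. The rest follows from $I-W_a^2=\sum_pP_pA_p(I-P_p)A_pP_p$, which is block diagonal.

\textbf{Item 2.} Fix all cells except one. By (D1), on the remaining cell $\Pc$ is either zero, or the identity minus a sum of $O(\sigma)$ projections $E_z$. By \eqref{eq:flat} it commutes with $\Phi$ up to $O(\eps)$. It commutes exactly with $\Copy_{U,y}$, $Q_a$ and $P_p$, and both statements follow.

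\textbf{Item 3.} Both $\Lambda$ and $\Pv$ preserve the set $T=\dom\lambda$. For fixed $T$, only the factors of $\Pv$ in $T$ act, so Lemma~\ref{lem:comm} gives $\Lambda\Pv\approx\Pv\Lambda$ and the adjoint relation. Finally, $\Copy_{U,y}$ commutes with $\proj\bot$ on each cell, and $\Phi$ exchanges $\ket\bot$ and $\ket{+_Z}$. So $A$ commutes exactly with $\Pv$.
\end{proof}

\section{Decodable modes are indifferentiable}\label{sec:proof}

We follow Zhandry's division into indistinguishability and consistency~\cite{Zha19}.

A hash query $(v_1,\dots,v_\ell)$ can be answered by the following \emph{evaluation circuit}, which uses $\ell$ fresh registers in state $\ket\bot$. Step $j$ computes the labels of $v_1,\dots,v_{j-1}$ from the first $j-1$ registers, and from them the query $a_j=\inq_{v_j}$. It makes this query with register $j$ as the answer register, and uncomputes $a_j$ and the labels. After step $\ell$, an operation $\mathsf{Out}$ XORs the visible values of the $\ell$ labels into the output register. Finally the steps are repeated in reverse order. (When labels are computed, $\bot$ is treated as $0^n$.) With a true cipher, this implements the hash query exactly using $2\ell$ primitive queries.

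\begin{proposition}[Indistinguishability]\label{prop:ind}
There are a subspace $\mathcal G$ of the database space that contains the empty database, unitaries $Q'_a$ on $\mathcal G$ and the answer register, and an isometry $V$ from $\mathcal G$ to the span of the states $(H,C,\pi)$, such that $V$ maps the empty database to the initial state, and on $\mathcal G$,
\[
Q_a\approx Q'_a\qquad\text{and}\qquad W_aV\approx VQ'_a .
\]
\end{proposition}

\begin{proposition}[Consistency]\label{prop:cons}
Let $\Gamma=\Pc\Pv$. Let $\mathsf H$ be an ideal hash query of cost $\ell$, and let $\mathsf{Ev}$ be the evaluation circuit with its queries answered by $W_a$. If the $\ell$ registers are blank in $\psi$, then $\norm{(\mathsf{Ev}-\mathsf H)\Gamma\psi}=O(\ell\eps)\norm\psi$.
\end{proposition}

We deduce the theorem before proving the two propositions.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Replace every hash query by its evaluation circuit. The resulting algorithm makes at most $2\sigma$ primitive queries. By Theorem~\ref{thm:CM}, answering them with $Q_a$ changes the real acceptance probability by $O(\sigma/\sqrt N)=O(\sigma\eps)$.

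Let $\psi_{\mathrm{ev}}$ be the final vector when they are answered with $W_a$. All operators are contractions, so errors add over the queries, and $V$ does not touch the registers of the algorithm. By Proposition~\ref{prop:ind}, the squared norm of the accepting part of $\psi_{\mathrm{ev}}$ is therefore within $O(\sigma\eps)$ of the real acceptance probability.

Let $\psi_{\mathrm{id}}$ be the final vector of the ideal world on the branch where the simulator never fails. We include the registers of the evaluation circuits, which stay blank. The contraction $\Gamma$ fixes the initial state, and commutes with $\mathsf H$ and with the gates of the distinguisher. By Corollary~\ref{cor:comm}, $W_a\Gamma\approx\Gamma W_a$. We insert $\Gamma$ at the start of each of the two computations and move it to the end, one step at a time. In the first computation, Proposition~\ref{prop:cons} replaces each $\mathsf{Ev}\,\Gamma$ by $\Gamma\,\mathsf H$. We obtain
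\[
\norm{\psi_{\mathrm{ev}}-\Gamma\psi_{\mathrm{id}}}=O(\sigma\eps),\qquad\norm{\psi_{\mathrm{id}}-\Gamma\psi_{\mathrm{id}}}=O(\sigma\eps).
\]
The simulator fails with probability $O(\sigma\eps^2)$. So the advantage is $O(\sigma\eps)=O(\sqrt{\sigma^3/M})$.
\end{proof}

The argument never needs $\Pc$ and $\Pv$ to commute, which is how it avoids the gap found in~\cite{ACMT25}.

\subsection{Proof of Proposition~\ref{prop:ind}}

A \emph{configuration} is a pair $(\lambda,\pi)$, where $\pi$ is a database and $\dom\lambda$ is closed under taking predecessors. A node of $\dom\lambda$ is a \emph{tip} if it is not a predecessor of any node of $\dom\lambda$. The configuration is \emph{good} if $\lambda$ is clean, and $\pi$ answers no query $\inq_v(\lambda)$ with $v$ ready and no query $\outq_v(\lambda)$ with $v\in\dom\lambda$. In that case, by (D3), $\pi$ and the triples of the nodes of $\dom\lambda$ together form a database. We call such databases \emph{good}, and let $\mathcal G$ be their span.

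\begin{claim}\label{clm:good}
A good database comes from a unique good configuration. Deleting a triple from a good database leaves a good database.
\end{claim}
\begin{proof}
By (D3) and goodness, a ready node $v$ lies in $\dom\lambda$ if and only if the database answers $\inq_v(\lambda)$, and the answer determines $\lambda(v)$. So $\lambda$ is recovered by going through the nodes in order, and $\pi$ is what remains.

Deleting a triple of $\pi$ preserves goodness. To delete the triple of $v$, remove from $\lambda$ the node $v$ and all nodes that have $v$ as an iterated predecessor, and move the triples of the latter nodes into $\pi$. The new labelling is clean by (D1). None of the moved nodes is ready in it, so by (D3) their triples answer no forbidden query.
\end{proof}

We identify good databases with good configurations. With respect to a fixed query $a$, each has one of three types.
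\begin{itemize}
\item \emph{Open}: $a=\inq_v(\lambda)$, where $v$ is a tip or a ready node outside $\dom\lambda$.
\item \emph{Rigid}: $a=\inq_v(\lambda)$ for some $v\in\dom\lambda$ that is not a tip, or $a=\outq_v(\lambda)$ for some $v\in\dom\lambda$.
\item \emph{Unrelated}: neither of the above.
\end{itemize}

\paragraph{Restricting the answers.}
As in the classical proof for the sponge~\cite{BDPV08}, we exclude the answers that would disturb this structure. Let $D=(\lambda,\pi)$ be good and suppose that it does not answer $a$. Then $D$ is unrelated, or it is open with $v\notin\dom\lambda$. Define configurations
\[
D_y=\begin{cases}(\lambda,\ \pi+(a,y))&\text{for $y\in Y_a(\pi)$, if $D$ is unrelated},\\
(\lambda[v\mapsto\beta_{v,a}(y)],\ \pi)&\text{for $y\in S$, if $D$ is open}.\end{cases}
\]
Let $Y'(D)$ be the set of $y$ for which $D_y$ is good. For these $y$ the database of $D_y$ is $D+(a,y)$, so $Y'(D)\subseteq Y_a(D)$.

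\begin{claim}\label{clm:many}
If $|D|=O(\sigma)$ then $|Y'(D)|\ge(1-O(\eps^2))N$.
\end{claim}
\begin{proof}
Let $D$ be unrelated. At most $|D|$ answers lie outside $Y_a(D)$. If $a$ is a forward query, all other answers are allowed. If it is an inverse query, we must also avoid the blocks of the queries $\inq_w(\lambda)$ with the same key, and by (D4) there are $O(\sigma N/M)$ of these.

Let $D$ be open, and let $\lambda'$ be the extended labelling. By (D1), it is clean for all but $O(\sigma)$ hidden values at $v$. At most $|\pi|$ answers make $\pi$ answer $\outq_v(\lambda')$. The only other obstruction is that $\lambda'$ is clean and $\pi$ answers $a'=\inq_w(\lambda')$ for a newly ready node $w$. Then $v\in\pred(w)=\loc_{a'}(\lambda')$ by (D3). By (D2) this excludes at most $d$ hidden values for each of the $|\pi|$ choices of $a'$. Each hidden value accounts for $N/M$ answers.
\end{proof}

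By Claim~\ref{clm:good}, every good database lies in the fiber of a good $D$. The open and unrelated good databases in this fiber are exactly $D$ and the $D_y$ with $y\in Y'(D)$, as one sees by deleting the tip or the triple of $\pi$ that answers $a$. All other good databases in the fiber are rigid.

Let $Q'_a$ act as $O_{Y'(D)}$ on this fiber. It preserves the span of $D$ and the good $D_y$. It leaves a rigid database unchanged and applies $X_y$, where $y$ is the stored answer. So $Q'_a$ preserves $\mathcal G$, and $Q_a\approx Q'_a$ by Claim~\ref{clm:many} and Lemma~\ref{lem:range}.

Moreover, $Q'_a$ preserves the lookup of $a$. Indeed, $\lambda$ changes only in the open case, and there the lookup is $\lambda|_{\pred(v)}$ throughout, by (D3).

\paragraph{The isometry.}
On one cell, let
\[
\Phi'=I-2\,\bigl((I-\proj{+_R})\otimes\proj b\bigr).
\]
We define $V$ on all configurations, good or not. It leaves $\pi$ unchanged, and puts the cell of $u$ in the state
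\[
\begin{cases}
\omega&\text{if }u\notin\dom\lambda,\\
\Phi'\ket{\lambda(u)}&\text{if $u$ is a tip},\\
\Phi\ket{\lambda(u)}&\text{otherwise}.
\end{cases}
\]
For a set $T$ closed under predecessors, let $\mathcal H_T$ be the subspace in which the cells outside $T$ equal $\omega$ and the cells of the tips of $T$ are orthogonal to $\omega$. Since $\Phi'\omega=\omega$, the map $V$ sends the configurations with domain $T$ to orthonormal vectors in $\mathcal H_T$. If $T\not\subseteq T'$, then some tip of $T$ lies outside $T'$, so $\mathcal H_T\perp\mathcal H_{T'}$. Thus $V$ is an isometry.

Fix a lookup $p$. For configurations whose labelling extends $p$, define $V^p$ in the same way as $V$, except that $\Phi$ is used on all cells of $\dom p$. For a superposition $\psi$ of configurations, let $\psi_p$ be its part with lookup $p$.

\begin{claim}\label{clm:lookup}
Each $V^p$ is an isometry, and $\bigl\|\Lambda V\psi-\sum_p\ket p\,V^p\psi_p\bigr\|=O(\eps)\norm\psi$.
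\end{claim}
\begin{proof}
On configurations with domain $T$, we can apply $V$ in two stages. The first writes $\ket{\lambda(u)}$ in the cells of $T$ and $\omega$ elsewhere, and preserves the lookup exactly. The second applies a product of reflections $I-2B_u$, $u\in T$, with $B_u$ flat. By Lemma~\ref{lem:comm}, $\Lambda V\psi$ is within $O(\eps)\norm\psi$ of $\sum_p\ket pV\psi_p$.

The lookup ignores $H(u)$ when $C(u)=\bot$. So each $P_p$ commutes with $\proj\omega$ on every cell, and preserves $\mathcal H_T$. The errors for different $T$ are therefore orthogonal, and the estimate holds for all $\psi$.

Now consider the vectors $V\ket{\lambda,\pi}$ with $\lambda$ extending $p$. Their tensor factors outside $\dom p$ are already orthonormal, because a tip that separates two domains containing $\dom p$ lies outside $\dom p$. Hence $V^p$ is an isometry. Since $\norm{(\Phi-\Phi')\ket s}=\sqrt{2/N}$ for $s\in S$, it also follows that $\norm{(V-V^p)\psi_p}\le d\sqrt{2/N}\,\norm{\psi_p}$.
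\end{proof}

\begin{claim}\label{clm:action}
If $\psi\in\mathcal G$ then $\norm{A_pV^p\psi_p-V^pQ'_a\psi_p}=O(\eps)\norm{\psi_p}$.
\end{claim}
\begin{proof}
By (D3), the simulator finds the node $v$ in the open and rigid cases, and finds no node in the unrelated case.

In the rigid case, it reads the cell of $v$ for a forward query, and the cells of $\pred(v)$ for an inverse query. None of the nodes read is a tip, so their cells are in the states $\Phi\ket{\lambda(u)}$. Thus $A_p$ leaves the cells unchanged and applies $X_y$ for the stored answer $y$, exactly as $Q'_a$ does.

In the unrelated case, $D$ and all $D_y$ have the same cells. On the span of their images, $A_p$ acts as $O_{Y_a(\pi)}$.

In the open case, $\dom p=\pred(v)$. Adding $v$ changes which nodes are tips only within $\pred(v)\cup\{v\}$. So under $V^p$, the images of $D$ and all $D_y$ differ only in the cell of $v$. Define an isometry $\iota$ into this cell by $\iota\ket\bot=\omega$ and $\iota\ket y=\ket{\beta_{v,a}(y)}$. On this cell $V^p$ is $\Phi'\iota$. Since $\iota b_S=\ket{+_R}\otimes b$, we have $\Phi'\iota=\Phi\iota F_S$. Also $\Copy\,\iota=\iota O$. Therefore
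\[
A_p\Phi'\iota=\Phi\,\Copy\,\iota F_S=\Phi\iota OF_S=\Phi'\iota\,O_S ,
\]
so $A_p$ acts as $O_S$.

In the last two cases $Q'_a$ acts as $O_{Y'(D)}$, and the difference has norm $O(\eps)$ by Claim~\ref{clm:many} and Lemma~\ref{lem:range}. The sets $\{D\}\cup\{D_y\}_y$ are disjoint for different $D$, and $V^p$ is an isometry, so these errors are orthogonal.
\end{proof}

For a unit vector $\psi\in\mathcal G$, we now have, with error $O(\eps)$ at each step,
\[
W_aV\psi=\Lambda^\dagger A\Lambda V\psi\approx\Lambda^\dagger\sum_p\ket pA_pV^p\psi_p\approx\Lambda^\dagger\sum_p\ket pV^p(Q'_a\psi)_p\approx\Lambda^\dagger\Lambda VQ'_a\psi=VQ'_a\psi .
\]
The first and last approximations are Claim~\ref{clm:lookup}. The middle one is Claim~\ref{clm:action}, together with the fact that $Q'_a$ preserves the lookup. This proves Proposition~\ref{prop:ind}.\qed

\subsection{Proof of Proposition~\ref{prop:cons}}

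Fix the list $(v_1,\dots,v_\ell)$, and let $\norm\psi=1$. Let $W_j$ be step $j$ of the circuit and $\mathsf W=W_\ell\cdots W_1$, so that $\mathsf{Ev}=\mathsf W^\dagger\,\mathsf{Out}\,\mathsf W$. Let $\Phi_j$ be $\Phi$ on the cell of $v_j$. Let $\Copy_j$ be $\Copy_{\{v_j\},y}$ with $y=\beta_{v_j,a_j}^{-1}$, acting on register $j$ and controlled by the earlier registers. Put $\Read_j=\Phi_j\Copy_j\Phi_j$.

We compare the circuit with a run that reads the listed cells and does not recompress them:
\[
\chi_0=\Pv\psi,\qquad\chi_j=\Copy_j\Phi_j\chi_{j-1}.
\]
The nodes are distinct, so the cell of $v_j$ is still valid in $\chi_{j-1}$, and has no $\bot$ component after $\Phi_j$. Hence, in every basis state of $\chi_j$, the nodes $v_1,\dots,v_j$ are labelled, and their labels are the ones computed from the registers.

We claim that, with error $O(\eps)$ at each step,
\[
W_j\Pc\chi_{j-1}\approx\Read_j\Pc\chi_{j-1}\approx\Pc\Read_j\chi_{j-1}\approx\Pc\chi_j .
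\]
For the first step, fix the earlier registers. In every basis state of $\Pc\chi_{j-1}$ the labelling is clean and $a_j=\inq_{v_j}(\lambda)$. By (D3), the lookup is the labelling $p$ of $\pred(v_j)$ given by the registers, and $A_p=\Read_j$. So $W_j$ acts as $P_p\Read_j$, and Item~1 of Corollary~\ref{cor:comm} removes $P_p$. The second step is Item~2 of that corollary. For the third, $\Read_j\chi_{j-1}=\Phi_j\chi_j$. In $\chi_j$ the registers determine the label of $v_j$, and $\Phi$ moves each $\ket s$, $s\in S$, by $\sqrt{2/M}$. So $\norm{\Phi_j\chi_j-\chi_j}\le\sqrt{2/M}$.

Summing over $j$ gives $\norm{\mathsf W\Gamma\psi-\Pc\chi_\ell}=O(\ell\eps)$. On $\Pc\chi_\ell$ the operations $\mathsf{Out}$ and $\mathsf H$ agree. Also $\mathsf H$ commutes with $\mathsf W$, which is diagonal in $H$ and does not touch the output register. Hence
\[
\norm{\mathsf{Out}\,\mathsf W\Gamma\psi-\mathsf W\,\mathsf H\Gamma\psi}=O(\ell\eps).
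\]
Apply $\mathsf W^\dagger$, and use $\norm{\mathsf W^\dagger\mathsf W-I}=O(\ell\eps^2)$, which follows from Item~1 of Corollary~\ref{cor:comm}.\qed

\section{Tightness of Theorem~\ref{thm:intro-upper}}\label{sec:lower}

Fix $\alpha\ge1$ and suppose that $r\ge c/\alpha$. In this section constants depend only on $\alpha$. We consider two hash functions.
\begin{itemize}
\item \emph{Flagged Merkle--Damg\aa rd}, over a random function with $c$ output bits. A block consists of $r$ message bits and a flag, which is set only in the last block. We assume that for some flagged block $m_0$, every sequence of unflagged blocks followed by $m_0$ encodes a message.
\item \emph{The sponge} with rate $r$ and at least $r$ output bits. We assume that for some block $m_0$, every sequence of blocks ending in $m_0$ is a padded message. This holds for SHAKE.
\end{itemize}

\begin{theorem}\label{thm:lower}
There is a constant $K$ such that the following holds for both hash functions. If $K\le\sigma\le2^{c/3}$, then there is a distinguisher of cost $\sigma$ with advantage $\Omega(\sqrt{\sigma^3/2^c})$ against every simulator that makes at most $2^c$ random oracle queries. Its hash queries are classical, and it makes no inverse queries.
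\end{theorem}

\subsection{Fingerprints of chaining values}

Let $\ell=\lceil4\alpha\rceil$. We define a set of \emph{prefixes} of equal length, and $\ell$ \emph{test messages} that properly extend each prefix $u$.
\begin{itemize}
\item For Merkle--Damg\aa rd, a prefix is a sequence of $\ell$ unflagged blocks. The test messages are $u\,m_1^j\,m_0$ for $1\le j\le\ell$, where $m_1$ is a fixed unflagged block.
\item For the sponge, a prefix is a sequence of $\ell$ blocks followed by $m_0$. The test messages are $u\,x\,m_0^j$ for $1\le j\le\ell$, where $x$ is the first output block of the hash of $u$.
\end{itemize}
The \emph{fingerprint} $h(u)$ lists the first output blocks of the hashes of the test messages. There are at least $M^4$ prefixes, and a fingerprint has at least $4c$ bits.

In the real world, let $z(u)\in Z$ be the chaining value after $u$ for Merkle--Damg\aa rd, and the hidden value of the state after $u$ for the sponge. In the sponge, XORing in $x$ cancels the visible value. So in both cases $h(u)=g(z(u))$, where $g(z)$ continues the computation from $z$ and does not depend on $u$. Each of $z(u)$ and $g(z)$ takes $O(1)$ primitive queries.

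\begin{claim}\label{clm:finger}
For distinct prefixes $u,u'$ and an independent uniform $z\in Z$,
\[
\Pr[z(u)=z(u')]=O(1/M)\qquad\text{and}\qquad\Pr[g(z)=h(u)]=O(1/M).
\]
\end{claim}
\begin{proof}
We may assume that $M$ is large. Sample the primitive lazily while computing $z(u)$, $z(u')$ and $h(u)$. Then choose $z$ and compute $g(z)$. There are $O(1)$ calls. So, except with probability $O(1/M)$, the initial hidden value, the value $z$, and the hidden values returned by the distinct calls are all different. In that case, by induction on length, distinct initial segments of $u$ and $u'$ end in distinct calls, so $z(u)\ne z(u')$.

As long as no such coincidence has occurred, each call in the computation of $g(z)$ is new. It then gives a prescribed output block with at most twice the uniform probability. Hence $\Pr[g(z)=h(u)]\le O(1/M)+2^\ell M^{-4}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:lower}}

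Let $k=\lfloor\sigma/K\rfloor$, where $K$ is large. The distinguisher picks distinct uniform prefixes $u_1,\dots,u_k$ and obtains $h_i=h(u_i)$ by hash queries. Call $z\in Z$ \emph{marked} if $g(z)\in\{h_1,\dots,h_k\}$. The distinguisher prepares a qubit in the state $(\ket0+\ket1)/\sqrt2$, and uses it to control the following two computations.
\begin{itemize}
\item \emph{Branch 0.} Compute $z(u_1),\dots,z(u_k)$ by primitive queries. Prepare the uniform superposition over this set of values in a register $\mathsf Z$. Uncompute the $z(u_i)$.
\item \emph{Branch 1.} Prepare $\ket{+_Z}$ in $\mathsf Z$ and run $k$ Grover iterations. An iteration computes $g$, flips the sign if the result is one of the $h_i$, uncomputes $g$, and applies $2\proj{+_Z}-I$.
\end{itemize}
Branch~1 is the table search of Brassard, H\o yer and Tapp~\cite{BHT98}. We pad the branches to the same number of queries, using switched-off queries at a fixed input.

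Next the distinguisher computes $g$ on $\mathsf Z$ and measures whether the result is one of the $h_i$. If it is, it measures the qubit in the Hadamard basis and accepts on the outcome $+$. Otherwise it accepts with probability $1/2$. The cost is $O(k)$, which is at most $\sigma$.

We purify the simulator. In either world, once the classical randomness is fixed, the state before the measurement is $(\ket0\phi_0+\ket1\phi_1)/\sqrt2$. Here $\phi_i$ is the unit vector obtained by running branch $i$ alone and then computing $g$. If $\Pi$ is the projection for passing the final test, then
\begin{equation}\label{eq:accept}
\Pr[\text{accept}]=\tfrac12+\tfrac12\EE\bigl[\operatorname{Re}\langle\phi_0,\Pi\phi_1\rangle\bigr].
\end{equation}
The next two claims therefore give advantage at least $0.4\sqrt{k^3/M}$.

\begin{claim}
In the real world, $\EE\langle\phi_0,\Pi\phi_1\rangle\ge0.9\sqrt{k^3/M}$.
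\end{claim}
\begin{proof}
Let $t$ be the number of marked values, and let $k'\le k$ be the number of distinct $z(u_i)$, all of which are marked. Define $\theta\in(0,\pi/2]$ by $\sin\theta=\sqrt{t/M}$. After $k$ iterations each marked value has amplitude $\sin((2k+1)\theta)/\sqrt t$~\cite{BBHT98}. Both branches restore their work registers exactly, so
\[
\langle\phi_0,\Pi\phi_1\rangle=\frac{\sin((2k+1)\theta)}{\sin\theta}\sqrt{\frac{k'}M}.
\]
Its absolute value is always at most $\mu=(2k+1)\sqrt{k/M}$.

By Claim~\ref{clm:finger}, $\Pr[k'<k]=O(k^2/M)$ and $\EE t=O(k)$. Recall that $k^3\le M/K^3$. For large $K$, Markov's inequality shows that with probability at least $0.9$ we have $k'=k$ and $(2k+1)\theta\le\pi/2$. The inner product is then at least $2\mu/\pi$. So its expectation is at least $(1.8/\pi-0.1)\mu\ge0.9\sqrt{k^3/M}$.
\end{proof}

\begin{claim}
In the ideal world, $\EE\norm{\Pi\phi_1}\le0.1\sqrt{k^3/M}$.
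\end{claim}
\begin{proof}
Choose independently a random oracle $H_0$, the prefixes $u_i$, and uniform strings $h_i$. Define the test messages using $H_0$, and let $H$ be $H_0$ with their first output blocks overwritten by the $h_i$. The test messages are distinct, and none of them is a prefix $u_j$. So $(H,(u_i),(h_i))$ has the correct distribution.

Let $\phi^*$ be obtained in the same way as $\phi_1$, except that the simulator uses $H_0$ and the $k$ sign flips are omitted. This run is independent of the $u_i$ and the $h_i$. Hence each query of the simulator has expected squared amplitude at most $k/M^4$ on the extensions of the $u_i$, and $H=H_0$ elsewhere. Likewise, each computed value of $g$ has expected squared amplitude at most $k/M^4$ on $\{h_1,\dots,h_k\}$.

We use the hybrid argument of~\cite{BBBV97}. The distance $\norm{\phi_1-\phi^*}$ is at most twice the sum of these amplitudes, over the at most $M$ queries of the simulator and the $k$ sign flips. Adding the amplitude of $\phi^*$ on the final test,
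\[
\EE\norm{\Pi\phi_1}\le(2M+2k+1)\sqrt{k/M^4}\le5\sqrt k/M .
\]
Since $M\ge K^3$, this is at most $0.1\sqrt{k^3/M}$.
\end{proof}

Together with \eqref{eq:accept}, the two claims prove Theorem~\ref{thm:lower}.\qed

\subsection{Is the bound tight for truncated modes?}

The attack tests one guess against $k$ hidden values at once. This does not work directly for truncated Merkle--Damg\aa rd, where the visible part of a chaining value cannot be cancelled. Classically, that mode has security beyond the birthday bound in $c$~\cite{CN08}. We do not claim that Items~2 and~3 of Theorem~\ref{thm:intro-upper} are tight, and we leave their exact quantum security open.

\end{document}
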